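# A short proof of the Grabiner–Lagarias theorem on cutting sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabiner and Lagarias proved that the shift of cutting sequences of the standard fundamental domain of PSL(2,ℤ) is not sofic, and that it determines the domain up to isometry. Their proof of non-soficity rests on a long analysis of continued fractions. We replace it by a pigeonhole argument on the diameters of a disc. The argument involves no computation, and it applies to every finite-area convex fundamental polygon with a finite vertex. We also give short proofs of rigidity and of the accompanying statements on vertical geodesics and finite automata.

## 1. Statement and background

Let Γ ⊂ PSL(2,ℝ) be discrete, and let P be a closed, convex, finite-sided fundamental polygon of finite area. The *tiles* gP, for g ∈ Γ, form a locally finite tiling of the hyperbolic plane. An *edge* is an intersection of two distinct tiles that has positive length. A *vertex* is an end of an edge, and may be finite or ideal.

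The *letters* are the elements x ∈ Γ for which P ∩ xP is an edge. They form a finite generating set of Γ, closed under inversion [B, Ch. 9]. An oriented geodesic *reads* x when it crosses from a tile gP to gxP at an interior point of their common edge.

A geodesic is *generic* if no vertex lies on it or is one of its endpoints. A generic geodesic reads a bi-infinite *cutting sequence*. The closure of the set of these sequences is the shift Σ_P. A shift is *sofic* if it is the set of label sequences of the bi-infinite walks in some finite directed graph with labelled arrows.

For Γ = PSL(2,ℤ), take

$$F=\{z:\ |z|\ge 1,\ |\operatorname{Re}z|\le \tfrac12\}.$$

Its letters are L(z) = z − 1, R(z) = z + 1 and J(z) = −1/z. For irrational θ = [a₀; a₁, a₂, …] with |θ| < 1/2, let S(θ) be the sequence read by the vertical geodesic from ∞ to θ. Let

$$E(\theta)=0\,1^{a_1}\,0\,1^{a_2}\,0\,1^{a_3}\cdots$$

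be the additive continued fraction expansion of θ. A *finite transducer* is a deterministic finite-state machine that prints a finite, possibly empty, word for each input letter.

**Theorem 1** (Grabiner and Lagarias [GL]).

- **(a)** The shift Σ_F is not sofic.
- **(b)** If a bijection of alphabets carries Σ_F onto Σ_P, then some g ∈ PSL(2,ℝ) satisfies gP = F and gΓg⁻¹ = PSL(2,ℤ).
- **(c)** A finite word occurs in Σ_F if and only if it occurs in some S(θ).
- **(d)** A finite transducer converts S(θ) into E(θ). No finite transducer converts E(θ) into S(θ), even if θ is restricted to (0, 1/2).

Parts (a), (b) and (c) are Theorems 7.3, 8.1 and 7.1 of [GL]. Part (d) is the cutting-sequence form of their Theorems 4.3 and 6.4.

### Previous work

The only earlier proof of (a) that I know is the original one. It has four stages:

1. Identify vertical cutting sequences with a Minkowski lattice reduction algorithm.
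2. Translate that algorithm into ordinary continued fractions.
3. Derive a criterion that sorts the partial quotients equal to 1 into three types.
4. Apply the criterion to specially constructed expansions, producing infinitely many follower sets.

The authors remark that their methods do not appear likely to apply to general finitely generated Fuchsian groups.

Katok and Ugarcovici [KU] showed that the modular cutting sequences, recoded as sequences of nonzero integers, do not form a finite-step Markov chain. Egorov [E] showed that the cutting sequences of a finite-area Dirichlet polygon are finite-step Markov exactly when the polygon is ideal. So a finite vertex was known to obstruct the Markov property. This does not give (a), because a sofic shift need not be of finite type.

### What is new

The main contribution is the proof in §3. It establishes the following stronger form of (a), which to my knowledge is also new.

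**Theorem 2.** If P has a finite vertex, then Σ_P is not sofic.

The proof uses none of the four stages above. Exchanging the futures of two walks at a common state is a standard device in symbolic dynamics and automata theory. The point is that it can be applied to *any* two of the geodesics through a vertex, so no cutting sequence ever has to be computed.

The negative half of (d) then follows formally from (a) and (c). The positive half follows from a closed formula for S(θ), proved in §6, which also recovers Theorems 4.2 and 5.1 of [GL] for irrational θ.

The original proofs of (b) and (c) were already short, and I follow their ideas. In (b), a count of the tiles around one vertex replaces the appeal to Maskit's conditions and the resulting case analysis. The further results of [GL] on forbidden blocks, multiplicities of codings and running times are neither used nor reproved here.

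## 2. Two elementary facts

We use the Klein model. The hyperbolic plane is then the open unit disc, geodesics are chords, and tiles are convex in the Euclidean sense. In particular, a geodesic never returns to a tile it has left.

Call a word *admissible* if some geodesic segment containing no vertex reads it. Translating by Γ, we may start the segment in any prescribed tile.

**Fact 1.** *If a geodesic reads a finite word, so does every geodesic with sufficiently close endpoints. The words occurring in Σ_P are exactly the admissible words.*

Finitely many transverse crossings at interior points of edges persist under a small perturbation. Between consecutive crossings the geodesic stays in one tile, by convexity. This proves the first statement. The second follows because there are only countably many vertices, so generic geodesics are dense.

For the same reason, Σ_P is unchanged if generic geodesics must avoid countably many further points, such as the elliptic midpoints of edges excluded in [GL].

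**Fact 2.** *In each direction, the successive tiles met by a generic geodesic converge to its endpoint in the Euclidean sense.*

For r < 1, only finitely many tiles meet the disc |z| ≤ r. Every other tile is convex and misses that disc, so it has Euclidean diameter at most 2√(1 − r²). The tiles along the geodesic are distinct, so their diameters tend to 0. The crossing points tend to the endpoint, and hence so do the tiles.

## 3. Non-soficity

**Proof of Theorem 2.** Put a finite vertex at the centre 0 of the Klein disc, with an edge e running from 0 along the positive real axis. Suppose that Σ_P is presented by a labelled graph with N states.

Choose N + 1 distinct diameters $[u_i,v_i]$, with $v_i$ on the open upper semicircle and $u_i=-v_i$. For i ≠ j, the chords $[u_i,v_j]$ and $[u_j,v_i]$ miss 0 and are exchanged by z ↦ −z. They therefore cross the real axis at opposite nonzero points, so:

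> (∗) For i ≠ j, one of the chords $[u_i,v_j]$ and $[u_j,v_i]$ crosses the negative real axis.

Property (∗) survives small changes of the endpoints. Push each diameter slightly to the right, so that it crosses the interior of e, and then perturb it to be generic. We obtain N + 1 generic geodesics $\gamma_i=[u_i,v_i]$ that cross e upwards and still satisfy (∗).

The cutting sequence of each $\gamma_i$ labels a walk in the graph. Record the state of this walk just before the letter read at e. Two of the walks, say those of $\gamma_i$ and $\gamma_j$, give the same state. By (∗), we may name them so that $[u_i,v_j]$ crosses the negative real axis.

Follow the first walk up to that state, and the second walk from there on. The resulting label sequence lies in Σ_P. It describes the chain of tiles $(T_n)_{n\in\mathbb Z}$ that follows $\gamma_i$ up to the edge $e=T_0\cap T_1$ and follows $\gamma_j$ afterwards.

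Every finite block of this sequence is admissible. So for each n ≥ 1, some segment runs from $T_{-n}$ to $T_n$ and crosses the real axis in e, at a positive point. By Fact 2, the ends of these segments tend to $u_i$ and $v_j$. Their crossing points therefore tend to the crossing point of $[u_i,v_j]$, which is negative. This is a contradiction. ∎

Since F has the finite vertex $e^{i\pi/3}$, Theorem 1(a) follows.

*Remark.* If all vertices of P are ideal, it is classical that Σ_P consists of all sequences with no block xx⁻¹, so it is of finite type (compare [E]). Thus Σ_P is sofic if and only if P is ideal.

## 4. Rigidity

**Proof of Theorem 1(b).** Let l, r, j be the letters of P corresponding to L, R, J. The polygon P has three edges and finite area, so it is a triangle.

*The side pairings.* Large semicircles in the upper half-plane read Lⁿ and Rⁿ. Hence lⁿ and rⁿ are admissible for every n. A word xx⁻¹ is never admissible, so neither l nor r is its own inverse. Inversion permutes the three letters, so j = j⁻¹ and l = r⁻¹.

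A letter x maps the side P ∩ x⁻¹P onto the side P ∩ xP, reversing the boundary orientation of P. We can therefore name the vertices A, B, C so that j exchanges B and C, while r fixes A and sends B to C.

The tiles rⁿP are distinct, since every word rⁿ is admissible. They all have the vertex A, so A is ideal by local finiteness.

*The angles.* Let φ and ψ be the angles of P at B and C, where an ideal vertex has angle 0. The element jr fixes B. The successive tiles around B are

$$P,\quad jP,\quad jrP,\quad jrjP,\quad\dots,$$

and their angles at B are φ, ψ, φ, ψ, ….

A segment can cross four consecutive edges at B in succession if and only if the three angles between them sum to less than π. For finite B, this is evident in the Klein disc centred at B. For ideal B, put B at ∞ in the upper half-plane and use a large semicircle.

Thus jrjr is admissible exactly when φ + 2ψ < π, and rjrj is admissible exactly when 2φ + ψ < π. For F both sums equal π, so both words are forbidden. They are then forbidden for P as well, which gives

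$$\varphi+2\psi\ge\pi,\qquad 2\varphi+\psi\ge\pi. \tag{1}$$

Adding these gives φ + ψ ≥ 2π/3. In particular, B and C = jB are finite, and the cycle of tiles around B closes up. Its length is even, because $(jr)^kj$ sends C to B and so is never the identity.

Hence q(φ + ψ) = 2π for an integer q. Since φ + ψ < π in a hyperbolic triangle, we have q ≥ 3, so φ + ψ ≤ 2π/3. Equality therefore holds twice in (1), and φ = ψ = π/3.

*Conclusion.* The triangles P and F both have angles 0, π/3, π/3, so they are congruent. As F has a mirror symmetry, gP = F for some orientation-preserving isometry g. Each side has a finite end, so each side pairing is determined by its action on the ends of the side. Therefore g conjugates {l, r, j} onto {L, R, J}. These sets generate the two groups. ∎

## 5. Vertical geodesics

From now on we work in the upper half-plane, with P = F.

**Proof of Theorem 1(c).** The finite vertices lie in ℚ(√−3), so their real parts are rational. A vertical geodesic with irrational endpoint meets none of them. Hence every block of S(θ) is admissible.

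Conversely, by Fact 1 every admissible word is read by a geodesic from a rational point to an irrational point. An element of PSL(2,ℤ) moves the first point to ∞. An integer translation then moves the second into (−1/2, 1/2). ∎

**Proof of the negative half of Theorem 1(d).** We use two textbook facts. Regular languages are closed under finite transductions, under taking all blocks of their words, and under finite unions [HU]. A shift whose blocks form a regular language has finitely many follower sets, and so is sofic [LM, Theorem 3.2.10].

Suppose a finite transducer converts E(θ) into S(θ) for all irrational θ ∈ (0, 1/2). The prefixes of these inputs form a regular language, since the only constraints are a₁ ≥ 2 and aₙ ≥ 1. Hence the set K of blocks of the outputs is regular.

Reflection in the imaginary axis shows that S(−θ) is S(θ) with L and R exchanged. By (c), the language of Σ_F is the union of K and its image under this exchange. It is therefore regular, contradicting (a). ∎

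## 6. A formula for S(θ)

It remains to prove the positive half of (d). Nothing above depends on this section.

Let $c_n=p_n/q_n$ be the convergents of θ, with $c_{-1}=1/0$. Put $d_n=|q_n\theta-p_n|$. For n ≥ 0, define

$$\alpha_n=\frac{q_{n-1}}{q_n},\qquad \beta_n=\frac{d_{n-1}}{d_n}=[a_{n+1};a_{n+2},\dots],$$

$$\delta_n=\begin{cases}1&\text{if }\beta_n<\dfrac{\alpha_n+2}{2\alpha_n+1},\\[1ex] 0&\text{otherwise.}\end{cases}$$

Set $\delta_{-1}=0$. Note that $\delta_n=1$ forces $\beta_n<2$, and hence $a_{n+1}=1$. Let $X_n=L$ for even n and $X_n=R$ for odd n.

**Proposition 3.** With the factors in increasing order of n,

$$S(\theta)=\prod_{n\ge0,\ \delta_n=0} J\,X_n^{\,\delta_{n-1}+a_{n+1}+\delta_{n+1}}. \tag{2}$$

Step 1 of the proof goes back to Hermite (see [C]). The criterion in Step 2 is that of [GL, Theorem 5.1]. Chevallier [C] also derives it by comparing lengths of lattice vectors.

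**Proof.** Let the *cell* D(c) be the union of the tiles with ideal vertex c. The cell $D(\infty)=\bigcup_k(F+k)$ consists of the points of greatest imaginary part in their orbits [S, Ch. VII, §1]. If g ∈ PSL(2,ℤ) sends the reduced fraction p/q to ∞, then $\operatorname{Im}gz=\operatorname{Im}z/|qz-p|^2$. So z lies in D(p/q) exactly when (p, q) minimizes |qz − p| among coprime pairs.

A geodesic reads J exactly when it changes cell. The cells adjacent to D(∞) are the D(k) with k ∈ ℤ, the common edge being the bottom of F + k. Consequently, adjacent cells D(p/q) and D(p′/q′) satisfy |pq′ − p′q| = 1.

*Step 1: the cells visited belong to convergents.* At z = θ + it we have

$$|qz-p|^2=(q\theta-p)^2+q^2t^2.$$

So a minimizing pair with q ≥ 1 satisfies |qθ − p| < |q′θ − p′| for every other pair with 0 < q′ ≤ q. Every fraction with this property is a convergent [K, Theorem 16].

The geodesic therefore lies in $D(c_n)$ exactly when n minimizes

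$$f_n(s)=d_n^2+q_n^2s,\qquad s=t^2.$$

The slopes $q_n^2$ are nondecreasing in n, and the intercepts $d_n^2$ decrease strictly to 0. So, as s falls from ∞ to 0, the minimizing index increases from −1 to ∞, possibly skipping some values.

*Step 2: the index n is skipped exactly when $\delta_n=1$.* The quantity $|p_kq_m-p_mq_k|$ equals $a_m$ for m = k + 2, and is at least 2 for m ≥ k + 3. Hence, if n is skipped, then $a_{n+1}=1$ and the geodesic passes directly from $D(c_{n-1})$ to $D(c_{n+1})$. In that case the graph of $f_n$ passes strictly above the point where the graphs of $f_{n-1}$ and $f_{n+1}$ meet.

Conversely, suppose it passes strictly above that point. The slope of $f_n$ lies between the other two slopes, so $f_n>\min(f_{n-1},f_{n+1})$ everywhere, and n is skipped.

Now assume $a_{n+1}=1$, and write $\alpha=\alpha_n$, $\beta=\beta_n$ and $\sigma=q_n^2s/d_n^2$. We have $q_{n+1}=q_n+q_{n-1}$ and $d_{n+1}=d_{n-1}-d_n$. After division by $d_n^2$, the functions $f_{n-1},f_n,f_{n+1}$ become

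$$\beta^2+\alpha^2\sigma,\qquad 1+\sigma,\qquad(\beta-1)^2+(1+\alpha)^2\sigma.$$

The outer two agree at σ = (2β − 1)/(2α + 1). There the middle one exceeds them by

$$1-\beta^2+(1-\alpha^2)\frac{2\beta-1}{2\alpha+1}=(\alpha+\beta)\left(\frac{\alpha+2}{2\alpha+1}-\beta\right).$$

This is positive exactly when $\delta_n=1$.

*Step 3: the letters read in one cell.* Let n ≥ 0 be a visited index. Put $\varepsilon=(-1)^{n-1}$ and

$$g(z)=\frac{p_nz+\varepsilon p_{n-1}}{q_nz+\varepsilon q_{n-1}}.$$

Then g ∈ PSL(2,ℤ), $g(\infty)=c_n$, and $g(\varepsilon k)=(kp_n+p_{n-1})/(kq_n+q_{n-1})$. By Step 2, the preceding cell corresponds to $k=-\delta_{n-1}$, and the following cell to $k=a_{n+1}+\delta_{n+1}$.

After applying g⁻¹, the geodesic therefore enters D(∞) through the bottom of $F-\varepsilon\delta_{n-1}$, reading J. It leaves through the bottom of $F+\varepsilon(a_{n+1}+\delta_{n+1})$. In between it crosses each intervening vertical edge once, reading R each time if ε = 1 and L each time if ε = −1. This is the n-th factor of (2). ∎

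**Proof of the positive half of Theorem 1(d).** In (2), two successive runs of L or R use the same letter exactly when an index between them is skipped. The sequence begins with JR exactly when the index 0 is skipped. Make the following replacements simultaneously:

$$LJL\mapsto JRJ,\qquad RJR\mapsto JLJ,\qquad\text{an initial }JR\mapsto JLJ.$$

The patterns do not overlap, because a run between two skipped indices has length at least 3. For a skipped index n, the replacement removes the extra letter from each neighbouring run and inserts the missing factor $JX_n=JX_n^{a_{n+1}}$. The result is

$$J\,L^{a_1}\,J\,R^{a_2}\,J\,L^{a_3}\cdots.$$

Writing 0 for J, and 1 for L and R, gives E(θ). The procedure only needs a buffer of three letters, so a finite transducer performs it. The integer a₀ is 0 if S(θ) begins with JL, and −1 if it begins with JR. ∎
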